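\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title{A short proof of an exponential lower bound for\\ homogeneous depth-$5$ circuits over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Saptharishi proved that an explicit degree-$d$ polynomial in $\VNP$ needs homogeneous depth-$5$ circuits of size $\exp(\Omega_q(\sqrt d))$ over every finite field $\F_q$. We give a short and elementary proof of a stronger statement: a Nisan--Wigderson polynomial of degree $d$ in $O(d^3)$ variables needs size $d^{\Omega(\sqrt d)}$ over every field.

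Our complexity measure is a weighted rank of multiplication by the polynomial, modulo the squares of the variables. It is a square-free version of a measure that OpenAI recently used in characteristic zero. The weights remove all estimates of ratios of binomial coefficients, and the measure of the hard polynomial is bounded from below by one union bound. The same lemmas also give the known finite-field lower bounds for non-homogeneous depth-$5$ circuits with bounded top product fan-in.
\end{abstract}

\section{Introduction}

An arithmetic circuit builds a polynomial out of variables and field constants by taking sums and products. The basic problem about this model is to find explicit polynomials for which every circuit is large. This paper is about circuits of depth five, which have layers $\Sigma\Pi\Sigma\Pi\Sigma$ of unbounded fan-in. Such a circuit is \emph{homogeneous} if each of its gates computes a homogeneous polynomial.

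\subsection*{Depth reductions and circuits of depth at most four}

Small depth is of interest because of depth reduction. A homogeneous polynomial of degree $d$ in $n=d^{O(1)}$ variables with a circuit of polynomial size also has a homogeneous depth-$4$ circuit of size $n^{O(\sqrt d)}$~\cite{AV08,Koi12,Tav15}.

Exponential lower bounds at depth three were obtained by Nisan and Wigderson~\cite{NW97} for homogeneous circuits, and by Grigoriev and Karpinski~\cite{GK98} and Grigoriev and Razborov~\cite{GR00} over fixed finite fields. At depth four, the method of shifted partial derivatives~\cite{Kay12,GKKS14,KSS14} led to $n^{\Omega(\sqrt d)}$ bounds for homogeneous circuits, first in characteristic zero~\cite{KLSS14} and then over all fields~\cite{KS14}.

\subsection*{Lower bounds for depth-$5$ circuits}

Kumar and Saptharishi~\cite{KS15} proved an $\exp(\Omega_q(\sqrt d))$ lower bound over $\F_q$, with $n=d^{O(1)}$. It applies to homogeneous depth-$5$ circuits, and also to $\Sigma\Pi^{[O(\sqrt d)]}\Sigma\Pi\Sigma$ circuits, where the superscript bounds the fan-in of the upper product gates. Their proof evaluates shifted partial derivatives on most of a translated Hamming ball, and needs a sharpened form of the leading-monomial count of Kumar and Saraf~\cite{KS14}. Armand, Behera and Tavenas~\cite{ABT26} refined that analysis to allow fan-in $d^{O(1)}$.

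A second line of work starts with the lopsided rank measure of Limaye, Srinivasan and Tavenas~\cite{LST21}. It gives $n^{\Omega(\sqrt d)}$ bounds for homogeneous depth-$5$ circuits over any field, but only for small $d$. The direct approach of Amireddy, Garg, Kayal, Saha and Thankey~\cite{AGKST23} loses a factor $2^{O(d)}$, and so gives nothing when $n=d^{O(1)}$. A recent $n^{\Omega(\sqrt d)}$ bound for general circuits~\cite{Gen26} is likewise stated for small degree.

OpenAI~\cite{OAI26} removed the loss in characteristic zero, and proved a $d^{\Omega(\sqrt d)}$ bound for iterated matrix multiplication. Their measure is the rank of an operator that differentiates in some variables and multiplies by the others. They bound this rank from below through trace moments over $\mathbb C$, so the argument does not cover finite fields.

\subsection*{Our contribution}

We prove the following theorem, which contains the main theorem of~\cite{KS15}.

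\begin{theorem}\label{thm:main}
There is an explicit family $\{P_d\}$ in $\VNP$, where $P_d$ has degree $d$, $O(d^3)$ variables and coefficients in $\{0,1\}$, with the following property. For all $d$ larger than an absolute constant and every field $\F$, any homogeneous depth-$5$ circuit over $\F$ computing $P_d$ has size at least $d^{\sqrt d/50}$.
\end{theorem}

The proof consists of Observation~\ref{obs:gap} and four short lemmas. It does not evaluate or differentiate any polynomial, and it uses no monomial order, no trace moments and no binomial approximations. No step depends on the field. The only result we quote for it is Valiant's criterion for membership in $\VNP$.

One further page gives the non-homogeneous bounds. The case $a=1$ below contains the second theorem of~\cite{KS15}, and the general case is the fan-in range of~\cite{ABT26}.

\begin{theorem}\label{thm:nonhom}
For every integer $a\ge1$ there is an explicit family of degree-$d$ polynomials in $\VNP$ that, over every finite field $\F_q$, requires $\Sigma\Pi^{[d^a]}\Sigma\Pi\Sigma$ circuits of size $\exp(\Omega_q(\sqrt d))$.
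\end{theorem}

\paragraph{Sources of the ideas.}
The closest work is~\cite{OAI26}, and our upper bound for circuits follows its plan. The plan is to let the factors of a product act as commuting operators, and to order them so that their composition passes through a small space. The underlying arithmetic obstruction, and the device of expanding just one factor of large degree, go back to~\cite{LST21,AGKST23}. Discarding non-multilinear monomials comes from~\cite{KLSS14}. The hard polynomial comes from~\cite{KSS14}. Tuning its number of monomials, and counting pairs of monomials by their overlap, come from~\cite{KS14,KS15}.

Two steps differ from these works, and they account for the brevity. First, we take a weighted sum of ranks over \emph{all} graded pieces instead of choosing one piece, so that dimension estimates become an exact identity. Second, modulo squares the image of our operator contains many \emph{single monomials}, and these can be counted in the same way over every field.

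\section{An overview of the proof}

We define a subadditive measure $\Gamma$ on polynomials and then take three steps.
\begin{enumerate}
\item We write a homogeneous depth-$5$ circuit of size $s$ as a sum of $s^2$ products, each with $\Omega(\sqrt d)$ factors whose degree is $1$ or about $\sqrt d$.
\item We show that each such product has measure $d^{-\Omega(\sqrt d)}$.
\item We show that the hard polynomial has measure $\Omega(1/d^2)$.
\end{enumerate}

\paragraph{Weights.}
Slightly fewer than half of the variables get a large weight, and the others get a small one. A monomial weighs the product of the weights of its variables. We arrange that all monomials of the hard polynomial weigh exactly $1$, while no monomial of degree $1$ or about $\sqrt d$ has weight near $1$. The measure sees only the part of weight $1$, and it is small as soon as that part has a very heavy or a very light factor. This gives the second step.

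\paragraph{Isolating a monomial.}
Modulo squares, multiplying the hard polynomial by a monomial $\mu$ kills every term that shares a variable with $\mu$. For a random $\mu$ it often happens that exactly one term survives. This gives the third step. For the calculation we need monomials that overlap little, which the following family provides.

\begin{definition}[Nisan--Wigderson polynomials~\cite{KSS14}]
Let $m$ be a prime power and $1\le e\le d\le m$. Identify $[m]$ with $\F_m$, and put
\[
\NW_{d,m,e}=\sum_{\varphi\in\F_m[z],\ \deg\varphi<e}\ \prod_{i=1}^d x_{i,\varphi(i)} .
\]
\end{definition}

Valiant's criterion~\cite[Proposition 2.20]{Bur00} says that a family of multilinear polynomials with $0/1$ coefficients in $d^{O(1)}$ variables is in $\VNP$ if the coefficient of a given monomial can be computed by Boolean circuits of size $d^{O(1)}$. Here interpolation computes the coefficient, so $\NW_{d,m,e}$ is in $\VNP$ whenever $m=d^{O(1)}$.

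\section{Notation}

\begin{itemize}
\item The size of a circuit is its number of gates. Sum gates may take arbitrary linear combinations. A \emph{linear form} has no constant term.
\item We fix an integer $b\ge1$ and put $\rho=d^b$. For Theorem~\ref{thm:main}, $b=1$. Throughout, $d$ is sufficiently large in terms of $b$.
\item We let $m$ be the least power of two with $m\ge d(1+\rho)$. The variables are $\vecx=\{x_{i,j}: i\in[d],\ j\in[m]\}$. For $A\subseteq\vecx$, the product of the variables in $A$ is written $\vecx^A$.
\item We put
\[
r=\big\lfloor\sqrt{d/2}\big\rfloor,\qquad k=\Big\lfloor\frac d2-\frac d{8r}\Big\rfloor,\qquad \theta=\frac kd .
\]
\item A homogeneous polynomial is \emph{admissible} if its degree is $1$ or lies in $[r,2r]$. A \emph{$t$-product} is a polynomial $g_1\cdots g_t\,h$ with $g_1,\dots,g_t$ admissible and $h$ arbitrary.
\end{itemize}

\subsection*{The complexity measure}

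Give $x_{i,j}$ the weight $w(x_{i,j})=\rho^{1-\theta}$ if $i\le k$, and $\rho^{-\theta}$ if $i>k$. Extend $w$ multiplicatively to monomials, and write $w(A)=w(\vecx^A)$. A monomial of degree $D$, having degree $v$ in the variables of the first $k$ rows, has weight $\rho^{v-\theta D}$. In particular, every monomial of $\NW_{d,m,e}$ has weight $1$. We write $f^{[\omega]}$ for the sum of the terms of $f$ of weight $\omega$, and say that $f$ \emph{has weight $\omega$} if $f=f^{[\omega]}$.

Let $R=\F[\vecx]/\langle x^2:x\in\vecx\rangle$. The monomials $\vecx^A$ form a basis of $R$. For a real number $\lambda>0$, let $R_\lambda$ be the span of those of weight $\lambda$. Only finitely many $R_\lambda$ are non-zero, and a polynomial of weight $\omega$ multiplies $R_\lambda$ into $R_{\lambda\omega}$. Put
\[
Z=\sum_{\lambda}\lambda\dim R_\lambda=\sum_{A\subseteq\vecx}w(A)=\prod_{x\in\vecx}\big(1+w(x)\big).
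\]

\begin{definition}[The complexity measure]
For $f\in\F[\vecx]$, let
\[
\Gamma(f)=\frac1Z\sum_\lambda \lambda\cdot\dim\big(f^{[1]}R_\lambda\big).
\]
\end{definition}

Since rank is subadditive, $\Gamma(f+g)\le\Gamma(f)+\Gamma(g)$. Also, $\Gamma(f)$ depends only on the image of $f$ in $R$.

\section{The measure of a depth-$5$ circuit}

\subsection*{From circuits to products}

\begin{lemma}\label{lem:structure}
A degree-$d$ polynomial computed by a homogeneous depth-$5$ circuit of size $s$ is a sum of at most $s^2$ polynomials, each of which is an $r$-product.
\end{lemma}

\begin{proof}
At a sum gate, the inputs whose degree differs from that of the output cancel, so we may discard them. The polynomial is then a sum of at most $s$ products $Q_1\cdots Q_J$ of degree $d$, where each $Q_j$ is a linear combination of at most $s$ products of $\deg Q_j$ linear forms. Consider one product $Q_1\cdots Q_J$.

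If some $Q_j$ has degree at least $r$, expand this one factor. We get at most $s$ summands, each divisible by a product of $r$ linear forms.

Otherwise, group the factors from left to right, closing a group as soon as its degree reaches $r$. Every closed group has degree in $[r,2r)$. Since $d\ge2r^2$, at least $r$ groups get closed, so $Q_1\cdots Q_J$ is itself an $r$-product.
\end{proof}

\subsection*{Unbalanced factors make the measure small}

\begin{observation}\label{obs:gap}
If $D=1$ or $r\le D\le2r$, then every $u\in\Z-\theta D$ satisfies $|u|\ge1/8$.
\end{observation}

\begin{proof}
Write $\theta=\frac12-\eta$. As $d\ge16r$, we have $\frac1{8r}\le\eta\le\frac1{8r}+\frac1d\le\frac3{16r}$. This settles $D=1$. For $r\le D\le 2r$, the number $\theta D$ differs from $D/2$ by $\eta D\in[\frac18,\frac38]$, so it is at distance at least $\frac18$ from every multiple of $\frac12$.
\end{proof}

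\begin{lemma}\label{lem:factor}
If $g$ has weight $\omega$ and $h$ has weight $1/\omega$, then $\Gamma(gh)\le\min(\omega,1/\omega)$.
\end{lemma}

\begin{proof}
We have $\dim(ghR_\lambda)\le\dim(gR_\lambda)\le\dim R_{\lambda\omega}$. Hence
\[
\Gamma(gh)\le\frac1Z\sum_\lambda\lambda\dim R_{\lambda\omega}=\frac1\omega\cdot\frac1Z\sum_\lambda(\lambda\omega)\dim R_{\lambda\omega}=\frac1\omega .
\]
Exchanging $g$ and $h$ gives the bound $\omega$.
\end{proof}

\begin{lemma}[Upper bound on products]\label{lem:product}
Every $t$-product $f$ satisfies $\Gamma(f)\le(4\rho^{-1/16})^t$.
\end{lemma}

\begin{proof}
Let $f=g_1\cdots g_t\,h$ with $D_i=\deg g_i$. Splitting each factor by weight gives
\[
f^{[1]}=\sum_{u_1,\dots,u_t} g_1^{[\rho^{u_1}]}\cdots g_t^{[\rho^{u_t}]}\; h^{[\rho^{-(u_1+\dots+u_t)}]},
\]
where $u_i$ ranges over $\Z-\theta D_i$. Fix a summand. Multiplying together the pieces of the $g_i$ with $u_i>0$ gives a factor of weight $\rho^{U}$, and those with $u_i<0$ give a factor of weight $\rho^{-U'}$, where $U+U'=\sum_i|u_i|$. By Lemma~\ref{lem:factor}, the summand has measure at most $\rho^{-\max(U,U')}\le\prod_i\rho^{-|u_i|/2}$. Therefore
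\[
\Gamma(f)\le\prod_{i=1}^t\ \sum_{u\in\Z-\theta D_i}\rho^{-|u|/2}\le\left(\frac{2\rho^{-1/16}}{1-\rho^{-1/2}}\right)^t\le(4\rho^{-1/16})^t .
\]
The middle step sums a geometric series on each side of $0$, using Observation~\ref{obs:gap}. The last step uses $\rho\ge4$.
\end{proof}

\section{The measure of an explicit polynomial}

Choose a random set $A\subseteq\vecx$ by including each variable $x$ independently with probability $w(x)/(1+w(x))$. Then $\Pr[A=B]=w(B)/Z$ for every $B$. All weights of variables lie in $[1/\rho,\rho]$, so each variable is included with probability at least $1/(1+\rho)$, and is excluded with probability at least $1/(1+\rho)$.

Let $S$ be a set with one variable from each row. Since $w(S)=1$,
\begin{equation}\label{eq:pi}
\Pr[S\subseteq A]=\Pr[S\cap A=\emptyset]=\pi,\qquad\text{where }\ \pi:=(1+\rho^{1-\theta})^{-k}(1+\rho^{-\theta})^{-(d-k)} .
\end{equation}
Let $e$ be the largest integer with $\pi m^e\le1/12$, and define the hard polynomial to be
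\[
P_d=\NW_{d,m,e}.
\]
We have $\pi\ge(1+\rho)^{-d}\ge m^{-d}$, and multiplying the two probabilities in~\eqref{eq:pi} shows that $\pi^2\le4^{-d}$. Hence $1\le e<d$, and $P_d$ is well defined. Its parameters depend only on $d$ and $b$.

\begin{lemma}[Lower bound for $P_d$]\label{lem:nw}
Over every field, $\Gamma(P_d)\ge 1/(24m)$.
\end{lemma}

\begin{proof}
Write $P_d=\sum_{S\in\mathcal C}\vecx^S$, so that $|\mathcal C|=m^e$. Say that $A$ \emph{isolates} $S\in\mathcal C$ if $S\subseteq A$ and, for every other $S'\in\mathcal C$, the set $S'\setminus S$ has both an element in $A$ and an element outside $A$. In that case $S$ is the only member of $\mathcal C$ contained in $A$, so $A$ isolates at most one set.

Suppose that $A$ isolates $S$. Every other $S'\in\mathcal C$ meets $A\setminus S$, so in $R$ we have
\[
P_d\cdot\vecx^{A\setminus S}=\vecx^A .
\]
As $w(A\setminus S)=w(A)$, this puts $\vecx^A$ in $P_dR_{w(A)}$. Distinct monomials are linearly independent, so $\dim(P_dR_\lambda)$ is at least the number of isolating sets of weight $\lambda$. Thus
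\begin{equation}\label{eq:isolate}
\Gamma(P_d)\ \ge\sum_{B\text{ isolating}}\frac{w(B)}Z\ =\ \sum_{S\in\mathcal C}\Pr[A\text{ isolates }S].
\end{equation}

Now fix $S$ and condition on $S\subseteq A$, which does not affect the variables outside $S$. If $S'\ne S$ shares $j$ variables with $S$, then by~\eqref{eq:pi} the probability that $S'\setminus S$ lies entirely inside or entirely outside $A$ is at most $2\pi(1+\rho)^j$. A univariate polynomial of degree less than $e$ is determined by $e$ of its values. So $j<e$, and there are at most $\binom dj m^{e-j}$ such sets $S'$. By a union bound, the conditional probability that $A$ does not isolate $S$ is at most
\[
2\pi\sum_{j<e}\binom dj m^{e-j}(1+\rho)^j\ \le\ 2\pi m^e\Big(1+\frac{1+\rho}m\Big)^d\ \le\ 6\pi m^e\ \le\ \frac12 ,
\]
where we used $m\ge d(1+\rho)$. Each term on the right of~\eqref{eq:isolate} is therefore at least $\pi/2$. Finally, $\pi m^e/2\ge1/(24m)$ by the maximality of $e$.
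\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=d$. Then $m=\Theta(d^2)$, so $P_d$ has $O(d^3)$ variables and is in $\VNP$. If a homogeneous depth-$5$ circuit of size $s$ computes $P_d$, then Lemmas~\ref{lem:nw}, \ref{lem:structure} and~\ref{lem:product} give
\[
\frac1{24m}\ \le\ \Gamma(P_d)\ \le\ s^2\,(4d^{-1/16})^r .
\]
Hence $s\ge d^{(1/32-o(1))r}$. Since $r=\lfloor\sqrt{d/2}\rfloor$ and $32\sqrt2<50$, this is at least $d^{\sqrt d/50}$ for large $d$.
\end{proof}

\subsection{Non-homogeneous circuits over finite fields}

For Theorem~\ref{thm:nonhom} we only need a substitute for Lemma~\ref{lem:structure}. We start with products of polynomials of low degree, which we cut as one cuts a branching program in depth reduction~\cite{Koi12}.

\begin{lemma}\label{lem:cut}
Let $Q_1,\dots,Q_J$ have degree less than $r$, but not necessarily be homogeneous. The degree-$d$ part of $Q_1\cdots Q_J$ is a sum of at most $(Jr)^r$ polynomials, each of which is an $r$-product.
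\end{lemma}

\begin{proof}
The degree-$d$ part is the sum of the products $\prod_jQ_j^{(D_j)}$ over all sequences with $D_1+\dots+D_J=d$, where $Q_j^{(D_j)}$ is the degree-$D_j$ part of $Q_j$. Group each product from left to right as in Lemma~\ref{lem:structure}. Record the last position and the degree of each of the first $r$ groups. There are at most $(Jr)^r$ possible records.

A sequence has a given record exactly when two conditions hold. In each recorded interval, its entries add up to the recorded degree, and add up to less than $r$ without the last entry. After these intervals, its entries add up to the remaining degree. These conditions involve disjoint sets of positions. So the sum of all products with that record factors as $g_1\cdots g_r\,h$, where $g_i$ is homogeneous of the $i$th recorded degree, which lies in $[r,2r)$.
\end{proof}

Next, we divide the bottom products by rank as in~\cite{GK98,GR00}. As in~\cite{KS15}, we use a point at which all products of high rank vanish to high order. Here it suffices to move that point to the origin.

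\begin{proof}[Proof of Theorem~\ref{thm:nonhom}]
Take $\rho=d^{16(a+1)}$, and let $P_d$ be the corresponding polynomial. Let $p$ be the characteristic of $\F_q$, and put $\tau=\lfloor r/q\rfloor$ and $t=\lceil\tau/(2q)\rceil\le r$. Suppose that a $\Sigma\Pi^{[d^a]}\Sigma\Pi\Sigma$ circuit of size $s$ computes $P_d$. We may assume that $s<\exp(\tau/(8q))$, since otherwise we are done.

Each lower product gate computes a product $T$ of affine polynomials. Call $T$ \emph{high} if the linear parts of its factors span a space of dimension at least $\tau$, and \emph{low} otherwise.

\emph{High products.} A high $T$ has $\tau$ factors with linearly independent linear parts. At a uniformly random point $\vecc\in\F_q^{dm}$ these vanish independently, each with probability $1/q$. By the Chernoff bound, the probability that fewer than $t$ of them vanish is at most $\exp(-\tau/(8q))$. So we can fix $\vecc$ such that, for every high $T$, the polynomial $T(\vecx+\vecc)$ is divisible by a product of $t$ linear forms.

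\emph{Low products.} If $T$ is low, then $T(\vecx+\vecc)$ is a polynomial in at most $\tau$ linear forms. Every linear form $\ell=\sum_x\alpha_x x$ satisfies $\ell^p=\sum_x\alpha_x^px^p=0$ in $R$. Hence $T(\vecx+\vecc)$ equals, in $R$, a polynomial of degree at most $(p-1)\tau<r$.

Replacing all high products by zero changes the output of the circuit by an element of the ideal that they generate. In $R$ we therefore have
\[
P_d(\vecx+\vecc)=\sum_{i\le s}\ \prod_{j\le d^a}Q_{ij}\ +\sum_{T\text{ high}}T(\vecx+\vecc)\,h_T
\]
for some polynomials $h_T$ and some polynomials $Q_{ij}$ of degree less than $r$. Take degree-$d$ parts. The left side becomes $P_d$, and each term of the last sum becomes a $t$-product. Lemmas~\ref{lem:nw}, \ref{lem:cut} and~\ref{lem:product} now give
\[
\frac1{24m}\ \le\ s\,(4d^ar\rho^{-1/16})^r+s\,(4\rho^{-1/16})^t\ \le\ 2s\cdot2^{-t},
\]
because $4d^ar\rho^{-1/16}=4r/d\le1/2$. Thus $s\ge2^t/(48m)=\exp(\Omega_q(\sqrt d))$.
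\end{proof}

\section{Discussion}

\subsection{The choice of polynomial}

The polynomial of Theorem~\ref{thm:main} comes from the same family as that of~\cite{KS15} and also has $m=\Theta(d^2)$, but our value of $e$ is different. For any fixed $b$, the proof of Theorem~\ref{thm:main} gives the bound $d^{\Omega(\sqrt d)}$. So the single family with $\rho=d^{48}$ is hard both for homogeneous circuits over all fields and for $\Sigma\Pi^{[d^2]}\Sigma\Pi\Sigma$ circuits over every fixed finite field. The latter class includes the depth-$5$ circuits of formal degree at most $2d$, which are also treated in~\cite{KS15}.

\subsection{Iterated matrix multiplication}

The lower bound of~\cite{OAI26} is for a polynomial in $\VP$, and we do not recover that feature. Only Lemma~\ref{lem:nw} refers to the hard polynomial, and it has a great deal of slack: a measure of $\rho^{-o(\sqrt d)}$ would be enough. It would be interesting to find an equally short isolation argument for the paths of a branching program.

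\end{document}
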